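\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Nm}{\operatorname{N}}

\begin{document}
\title{Codes with few dual distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code with minimum distance $d$ and external distance $s^*$ satisfies Delsarte's inequality $d\le 2s^*+1$. We prove that the factor $2$ can be removed asymptotically. Apart from the binary repetition codes, every code, linear or not, over an alphabet of prime power size satisfies
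\[
 d\le s^*+O\big((d^3\log d)^{1/4}\big),
\]
uniformly in the length and the alphabet. For a fixed prime power alphabet, the error term is $O(\log d)$. The coefficient $1$ of $s^*$ is best possible. We also show that an orthogonal array of length $n$, strength $t$ and degree $s$ over any alphabet satisfies $t\le s+O(\log n)$, unless it is a binary parity code. The proofs use $p$-adic analysis and a sparsity argument.
\end{abstract}

\section{Introduction}

A basic question in coding theory is how few distances a highly regular code can have. Delsarte \cite{D1,D2} attached four parameters to a code $C$ in the Hamming space $H(n,q)$:
\begin{itemize}
\item its minimum distance $d$;
\item its \emph{degree} $s$, the number of distances between distinct codewords;
\item its \emph{strength} $t$ as an orthogonal array;
\item its \emph{external distance} $s^*$, the number of nonzero indices in the support of its dual distance distribution.
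\end{itemize}
For a linear code, $s^*$ is the number of nonzero weights of the dual code. Delsarte proved that
\begin{equation}\label{eq:D}
 d\le 2s^*+1\qquad\text{and}\qquad t\le 2s.
\end{equation}
Equality characterizes perfect codes and tight designs of even strength, respectively.

The equality cases have been studied for fifty years. Perfect codes over prime power alphabets were treated by Tiet\"av\"ainen \cite{T} and Zinoviev and Leontiev \cite{ZL}, and general alphabets by Best \cite{B} and Hong \cite{H}. For the Johnson scheme, see Xiang \cite{X} and Etzion, Zhang and Zhong \cite{EZZ}. Heged\"us, Suda and Xiang \cite{HSX} studied the equality case of a bound for codes with symmetric distances. One step away from equality lie the uniformly packed codes, with $s^*=e+1$ where $e=\lfloor(d-1)/2\rfloor$. Van Tilborg \cite{vT} showed that no nontrivial ones exist for $e\ge4$ over prime power alphabets. Their counterparts are the extremal orthogonal arrays of Gavrilyuk and Suda \cite{GS}, with $t=2s-1$.

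These nonexistence results depend on Lloyd-type theorems. At or next to equality, the distances or dual distances are the zeros of an almost completely determined polynomial, and these zeros must be integers. Further from equality, the polynomial has many free coefficients. We are not aware of a published improvement of the factor $2$ in \eqref{eq:D}.

\subsection{The minimum distance and the external distance}

Our main result determines the correct factor. A \emph{binary repetition code} is a pair of complementary words in $H(n,2)$. It has $d=n$ and $s^*=\lfloor n/2\rfloor$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $q$ be a power of a prime $p$. Let $C\subseteq H(n,q)$ be a code with $|C|\ge2$, minimum distance $d\ge2$ and external distance $s^*$, which is not a binary repetition code. Then:
\begin{enumerate}
\item[(i)] $d\le s^*+c\,p\log d$.
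\item[(ii)] $d\le s^*+c\,(d^3\log d)^{1/4}$.
\end{enumerate}
\end{theorem}

Part (i) will be proved in Section~\ref{sec:log}, and part (ii) in Section~\ref{sec:uniform}. Neither error term depends on $n$. The theorem is asymptotically sharp for every $q$. The $q$-ary repetition codes with $q\ge3$ have $d=s^*+1$, and the binary first order Reed--Muller codes of length at least $8$ have $d=s^*+2$.

The covering radius of a completely regular code equals $s^*$. The same is true for codes that are uniformly packed in the wide sense; see \cite{BRZ}. So Theorem~\ref{thm:main} has the following immediate consequences.

\begin{corollary}
Consider codes over prime power alphabets, other than binary repetition codes. The following hold uniformly in $n$ and $q$.
\begin{enumerate}
\item[(i)] If $s^*\le e+j$, then $e$ is bounded in terms of $j$ alone, and $e\le(1+o(1))j$ as $j\to\infty$.
\item[(ii)] A code that is completely regular, or uniformly packed in the wide sense, has covering radius at least $(1-o(1))d$ as $d\to\infty$.
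\end{enumerate}
\end{corollary}

The cases $j=0$ and $j=1$ of (i) correspond to perfect and uniformly packed codes. We have not optimized $c$, so our results do not replace the known classifications for small $e$.

\subsection{Orthogonal arrays and arbitrary alphabets}

Our second result applies to both inequalities in \eqref{eq:D} and to every alphabet, but its error term depends on the length. A \emph{binary parity code} is the set of all words of even weight, or of odd weight, in $H(n,2)$.

\begin{theorem}\label{thm:OA}
There is an absolute constant $c$ such that the following hold for all $n,q\ge2$ and all $C\subseteq H(n,q)$ with $|C|\ge2$.
\begin{enumerate}
\item[(i)] If $C$ is not a binary parity code, then $t\le s+c\log n$. For $q=2$, we have $t\le s+2\log_2n$.
\item[(ii)] If $C$ is not a binary repetition code, then $d\le s^*+c\log n$.
\end{enumerate}
\end{theorem}

The proof is given at the end of Section~\ref{sec:moments}. We do not know how to remove the dependence on $n$ in (i), or in (ii) when $q$ is not a prime power. We also do not treat the Johnson scheme. The extended binary Golay code has $d=s^*+4$, and we expect that the error terms are in fact bounded.

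\begin{conjecture}
Apart from binary repetition codes and binary parity codes, both $d-s^*$ and $t-s$ are bounded above by an absolute constant.
\end{conjecture}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} interprets a code as a quadrature formula for the binomial distribution. Section~\ref{sec:moments} shows that if $d-s^*$ is large, then $n$ is $p$-adically very close to a small integer, and in particular $n$ is large. Section~\ref{sec:classes} shows that for large $n$ the dual distances lie in at most two residue classes modulo a power of $p$. Sections~\ref{sec:log} and~\ref{sec:uniform} derive a contradiction, using a Wronskian and a resultant, respectively.

The valuation argument in Section~\ref{sec:moments} develops the integrality conditions on coefficients of Lloyd-type polynomials, as used in \cite{HSX,X}. Our counts of zeros of derivatives are quantitative forms of the $p$-adic Rolle theorem \cite{R}. The binary case of Theorem~\ref{thm:OA} is a degree bound for two-valued polynomials, a type of problem studied by von zur Gathen and Roche \cite{GR}.

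\subsection{Notation}

Throughout, $\theta:=q-1$ and $x^{\underline j}:=x(x-1)\cdots(x-j+1)$. We write $\val$ for the $p$-adic valuation, with $\val(p)=1$. All implied constants are absolute.

\section{Codes and quadratures}\label{sec:prelim}

\subsection{Quadratures for the binomial distribution}

Let $\EE_\nu$ be the linear functional on polynomials defined by $\EE_\nu[x^{\underline j}]=\nu^{\underline j}(\theta/q)^j$. For a natural number $\nu$, we have
\[
 \EE_\nu[h]=q^{-\nu}\sum_{x=0}^\nu\binom\nu x\theta^xh(x),\qquad
 \EE_\nu[(\nu-x)^{\underline i}\,h]=\nu^{\underline i}q^{-i}\,\EE_{\nu-i}[h].
\]
A \emph{quadrature of strength $t$}, where $1\le t\le n$, consists of a set $Z\subseteq\{0,\dots,n\}$ with $0\in Z$ and positive weights $w_z$ such that
\[
 \sum_{z\in Z}w_zh(z)=\EE_n[h]\qquad\text{whenever }\deg h\le t.
\]
We write $|Z|=s+1$ and call $r:=t-s$ the \emph{excess}. With $P_0(x):=\prod_{z\in Z}(x-z)$, we have
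\begin{equation}\label{eq:orth}
 \EE_n[P_0g]=0\qquad\text{whenever }\deg g<r.
\end{equation}

Let $A_i$ and $E_z$ be the distance matrices and the primitive idempotents of $H(n,q)$, and let $K_i$ be the Krawtchouk polynomials. Recall from \cite{D1} that $A_iE_z=K_i(z)E_z$, that $q^nE_z=\sum_iK_z(i)A_i$ is an integer matrix, and that $\EE_n[K_iK_j]=\delta_{ij}\binom ni\theta^i$. The matrix $X:=(\theta nI-A_1)/q$ satisfies $XE_z=zE_z$.

A code $C$ with characteristic vector $\chi$ gives two quadratures, with $Z$ the support of the weights in each case.
\begin{itemize}
\item The \emph{inner quadrature} has $w_z=\chi^\top A_z\chi/|C|^2$. Its parameters $t$ and $s$ are the strength and the degree of $C$.
\item The \emph{dual quadrature} has $w_z=\|E_z\chi\|^2/|C|$. Since $\sum_zw_zK_i(z)=\chi^\top A_i\chi/|C|$, it has $t=d-1$ and $s=s^*$. Its excess is $r=d-s^*-1$.
\end{itemize}

\begin{lemma}\label{lem:even}
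Let $C$ be a binary code with $d\ge s^*+4$. Then all nodes of its dual quadrature are even. Moreover, $n\ge2d$ unless $C$ is a repetition code.
\end{lemma}

\begin{proof}
Let $\bar C$ be the set of complements of codewords, with characteristic vector $\bar\chi=A_n\chi$. Since $K_n(z)=(-1)^z$, the vectors $(\chi\pm\bar\chi)/2$ are the sums of the $E_z\chi$ over even and odd $z$, respectively.

Suppose that some node is odd. One of the two parity classes of $Z$ has $k$ elements with $1\le k\le(s^*+1)/2$, so $2k+2<d$. Let $G$ be the monic polynomial with these $k$ roots. Then $G(X)\chi=\pm G(X)\bar\chi$, and $G(X)=\sum_{i\le k}\varphi_iA_i$ with $\varphi_k\ne0$.

For $u\in C$, the sphere of radius $k$ about $u$ lies in the support of $G(X)\chi$. Hence it is covered by the balls of radius $k$ about the words of $\bar C$. These balls are at mutual distance greater than $2$, and the sphere is connected by steps of length $2$. So the sphere lies in one ball, whose center must be $u$ because $n>2k$. Thus $C=\bar C$, and there is no odd node, a contradiction.

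Therefore all nodes are even and $C=\bar C$. If $u,u'\in C$ with $u'\ne u,\bar u$, then the distances from $u'$ to $u$ and $\bar u$ add up to $n$, so $n\ge 2d$.
\end{proof}

\subsection{Counting $p$-adic zeros}

We use the standard theory of Newton polygons over $\mathbb C_p$; see \cite[Chapter 6]{R}. For a convergent series $h=\sum_ih_i(x-a)^i$, let
\[
 \Nm_a(h;u):=\max_i\big(iu-\val(h_i)\big).
\]
This is $\log_p$ of the maximum of $|h|$ on the disc $|x-a|\le p^u$, so it depends only on that disc. It is convex in $u$. It is additive under products, and so extends to quotients. Its left and right slopes at $u$ count the zeros minus the poles in the open and closed disc, respectively.

\begin{lemma}\label{lem:der}
We have $\Nm_a(h';u)\le\Nm_a(h;u)-u$. If the left or right slope of $\Nm_a(h;\cdot)$ at $u$ is $k\ne0$, then
\[
 \Nm_a(h';u)\ge\Nm_a(h;u)-u-\log_p|k|_\infty,
\]
where $|k|_\infty$ is the ordinary absolute value.
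\end{lemma}

\begin{proof}
On a thin annulus adjacent to the radius $p^u$, the function $h$ is a Laurent series whose dominant term has exponent $k$. Differentiate termwise, use $\val(k)\le\log_p|k|_\infty$, and pass to the limit.
\end{proof}

\section{Valuations of the moments}\label{sec:moments}

We consider a quadrature in one of two cases.

\smallskip\noindent\textbf{Case A.} Here $q\ge3$, and $p$ is a prime divisor of $q$ such that $p$ is odd or $4\mid q$. Let
\[
 \kappa:=\val(q)-\tfrac1{p-1},\qquad \Lambda_\nu:=\EE_\nu,\qquad Q:=P_0,\qquad I_j:=\{0,\dots,j-1\}.
\]

\noindent\textbf{Case B.} Here $q=p=2$, all nodes are even, and $n\ge2t$. Let
\[
 \kappa:=1,\qquad\Lambda_\nu[h]:=\EE_\nu[h(x/2)],\qquad Q:=\prod_{z\in Z}(x-z/2),\qquad I_j:=\{0\}\cup\{j+1,\dots,2j-1\}.
\]

In both cases, $\kappa\ge\val(q)/2\ge1/2$, and $Q\in\ZZ[x]$ is monic with $Q(0)=0$. Moreover, $\Lambda_n$ vanishes on the multiples of $Q$ of degree at most $t$. For $j\ge1$, we have
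\begin{equation}\label{eq:M}
 M_j(\nu):=\Lambda_\nu[x^{\underline j}]=\gamma^j\prod_{i\in I_j}(\nu-i),
\end{equation}
where $\gamma=\theta/q$ in Case A and $\gamma=1/4$ in Case B.

To check \eqref{eq:M} in Case B, note that $M_j$ has degree $j$ and leading coefficient $4^{-j}$, and vanishes at $\nu=0$. If $\deg h<\nu$, then the even and odd values of $x$ contribute equally to $\EE_\nu[h]$. Hence $M_j$ also vanishes at the integers $\nu$ with $j<\nu<2j$.

Let $n_0$ be the least nonnegative residue of $n$ modulo $p^\ell$, where
\[
 \ell:=\lceil\log_p(2t)\rceil,\qquad V:=\val(n-n_0)\ge\ell,\qquad m:=s+1+20\ell.
\]
For $1\le j\le t$ and $i\in I_j$, we have $n\ne i$, and $\val(n-i)<\ell$ unless $i=n_0$. Counting the multiples of $p,\dots,p^\ell$ shows that the sum of $\min(\val,\ell)$ over $k\le t$ consecutive integers differs from $k/(p-1)$ by at most $\ell+1/2$. Therefore, for $1\le j\le t$,
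\begin{equation}\label{eq:valM}
 \big|\val M_j(n)+\kappa j-V_j\big|\le5\ell,\qquad
 V_j:=\begin{cases}V,&n_0\in I_j,\\0,&n_0\notin I_j.\end{cases}
\end{equation}

\begin{lemma}\label{lem:record}
Let $\Lambda$ be a linear functional such that $\val\Lambda[x^{\underline j}]\ge U-\kappa j-L$ for $1\le j\le T$, and $\val\Lambda[x^{\underline T}]\le U-\kappa T+L$. Then there is $T'$ with $T-2L/\kappa\le T'\le T$ such that
\[
 \val\Lambda[h]\le U-\kappa T+L
\]
for every monic $h\in\ZZ[x]$ of degree $T'$ with $h(0)=0$.
\end{lemma}

\begin{proof}
Let $T'$ be the first index at which $\val\Lambda[x^{\underline j}]$ attains its minimum over $1\le j\le T$. The hypotheses give the bound on $T'$. When $h$ is expanded in falling factorials, the leading term has strictly smaller valuation under $\Lambda$ than all the others.
\end{proof}

\begin{proposition}\label{prop:top}
In Cases A and B,
\begin{equation}\label{eq:top}
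 r\le20\ell+\frac{4\log_pn}{\val(q)}.
\end{equation}
If $m\le t$, then $n_0\in I_t$. More precisely, $n_0<m$ in Case A, and $t<n_0<2m$ in Case B.
\end{proposition}

\begin{proof}
If $m>t$, then $r\le20\ell$. So assume that $m\le t$.

Suppose that $n_0\notin I_T$ for some $T$ with $m\le T\le t$. By \eqref{eq:valM}, Lemma~\ref{lem:record} applies to $\Lambda_n$ with $U=0$ and $L=5\ell$. It gives $T'$ with $s+1\le T'\le t$ and $\Lambda_n[Qx^{T'-s-1}]\ne0$, which is impossible. The same argument with $U=V$ excludes $n_0=0$ in Case B. Hence $n_0\in I_m\cap I_t$, and the stated ranges for $n_0$ follow.

In particular, $n\ne n_0$ and $V\le\log_pn$. Apply Lemma~\ref{lem:record} with $T=t$, $U=0$ and $L=5\ell+V$. The resulting $T'$ must be at most $s$. Thus $r\le2(5\ell+V)/\kappa$, which gives \eqref{eq:top}.
\end{proof}

Now we can prove Theorem~\ref{thm:OA}.

\begin{proof}[Proof of Theorem~\ref{thm:OA}]
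For $q\ge3$, apply \eqref{eq:top} to the two quadratures. For $q=2$, part (ii) follows from Lemma~\ref{lem:even} and \eqref{eq:top}.

It remains to prove (i) for $q=2$. We take $p=2$, and we may assume that $s<t<n$. Let $T:=\{0,\dots,n\}\setminus Z$ and $\Pi_T:=\prod_{y\in T}(x-y)$. For $y\in T$, we have
\[
 \binom nyP_0(y)=\frac{(-1)^{n-y}n!}{\Pi_T'(y)}.
\]
So \eqref{eq:orth} says that the polynomial $F$ interpolating $(-1)^y$ on $T$ has degree at most $|T|-r-1$.

Suppose that $T$ has $k_0\ge1$ even and $k_1\ge1$ odd elements. The nonzero polynomial $F-1$ has at least $k_0$ zeros in $|x|\le1/2$, and at most $n$ zeros in all. By Lemma~\ref{lem:der},
\[
 \Nm_0(F';0)-\Nm_0(F';-1)\ge k_0-1-\log_2n.
\]
By convexity, $F'$ has at least this many zeros in $|x|<1$. Similarly, it has at least $k_1-1-\log_2n$ zeros in $|x-1|<1$. Since $\deg F'\le k_0+k_1-r-2$, we get $r\le2\log_2n$.

Otherwise, $Z$ contains a whole parity class of $\{0,\dots,n\}$. The weights $2^{1-n}\binom nz$ on this class reproduce $\EE_n$ up to degree $n-1\ge s$. Weights on $s+1$ nodes are determined by their moments up to degree $s$, so these are the $w_z$. Since $w_0=1/|C|$, all distances are even and $|C|=2^{n-1}$. Thus $C$ is a parity code.
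\end{proof}

\section{Dual distances in residue classes}\label{sec:classes}

From now on, $q$ is a power of $p$, and $Z$ is the node set of the dual quadrature of a code $C$ with $d\ge 2$. Thus $s=s^*$ and $t=d-1$.

This section uses the code itself, and not only its quadrature. The part of $\chi$ belonging to one residue class of nodes has small denominators, so it is sparse. We show that this forces the class to be large.

\begin{proposition}\label{prop:class}
There is an absolute constant $c_0\ge1$ such that the following holds. Assume that $s<d$, and let $l\ge1$. If a residue class modulo $p^l$ contains exactly $k\ge1$ elements of $Z$, then
\[
 k\ge\frac d2-c_0\Big(1+\frac{d\log(dqp^l)}{\log n}\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $n\ge\max(4d,q)$, since otherwise the right side is negative. Let $Z_1$ be the set of these $k$ nodes, and let
\[
 G:=\prod_{z\in Z_1}(x-z),\qquad H:=P_0/G,\qquad\chi_1:=\sum_{z\in Z_1}E_z\chi,\qquad B:=(p^lq)^s.
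\]

\smallskip\noindent\textbf{Step 1. The vector $B\chi_1$ is integral.}
Fix $a\in Z_1$ and put $x=a+p^ly$. Then $G=p^{lk}\tilde G(y)$ with $\tilde G\in\ZZ[y]$ monic. Also $H=H(a)(1+pg(y))$ with $g\in\ZZ_p[y]$ and $\val H(a)\le l(s+1-k)$.

The element $1+pg$ has an inverse $\tilde g\in\ZZ_p[y]$ modulo $\tilde G$, of degree less than $k$. The polynomial $e:=H\tilde g/H(a)$ has degree at most $s$, equals $1$ on $Z_1$, and vanishes on $Z\setminus Z_1$. Moreover, $p^{ls}e\in\ZZ_p[x]$. Hence $B\chi_1=Be(X)\chi$ is $p$-integral. Since $q^n\chi_1$ is integral and $q$ is a power of $p$, the claim follows.

\smallskip\noindent\textbf{Step 2. The Krawtchouk moments of $Z_1$ are small.}
Let $\mu:=\sum_{z\in Z_1}w_z$ and $\sigma(h):=\mu^{-1}\sum_{z\in Z_1}w_zh(z)$. By Step 1,
\[
 \sum_u|\chi_1(u)|\le B\sum_u\chi_1(u)^2=B\mu|C|.
\]
Since $\sigma(K_i)=\chi_1^\top A_i\chi/(\mu|C|)$, we obtain $|\sigma(K_i)|\le B\max_u(A_i\chi)(u)$.

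Let $j:=\max(0,\lfloor i-d/2\rfloor+1)$. Suppose that two codewords at distance $i$ from $u$ agree in $j$ positions where both differ from $u$. Their distance is then at most $2(i-j)<d$, so they are equal. Hence $(A_i\chi)(u)\le(qn)^j$.

Let $\hat K_i$ be the orthonormal Krawtchouk polynomials and $a_i:=\sigma(\hat K_i)$. For $i\le d$, we have $\EE_n[K_i^2]\ge(n/d)^i$. Put $b:=\lfloor d/2\rfloor-k$, and assume that $b\ge3$, as otherwise we are done. Then
\begin{equation}\label{eq:ai}
 a_0=1,\qquad|a_i|\le B(dq)^dn^{1-b/2}\quad\text{for }b\le i\le d-b.
\end{equation}

\smallskip\noindent\textbf{Step 3. Comparison of norms.}
Write $\|h\|^2:=\EE_n[h^2]$. Let $f_0:=\sum_{i<b}a_i\hat K_i$ and $f_1:=\sum_{b\le i\le d-b}a_i\hat K_i$. Then $\sigma(h)=\EE_n[h(f_0+f_1)]$ whenever $\deg h\le d-b$. This applies to $h=G^2f_0$, which vanishes on $Z_1$. Thus $\|Gf_0\|^2=-\EE_n[Gf_0\cdot Gf_1]$, and
\begin{equation}\label{eq:CS}
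 \|Gf_0\|\le\|Gf_1\|.
\end{equation}

In the variable $\xi:=\hat K_1$, the three-term recursion reads
\[
 \xi\hat K_i=\beta_{i+1}\hat K_{i+1}+\alpha_i\hat K_i+\beta_i\hat K_{i-1},\qquad
 \beta_i^2=\frac{i(n-i+1)}n,\quad\alpha_i=\frac{i(q-2)}{\sqrt{\theta n}}.
\]
For $1\le i\le2d$, we have $1/2\le\beta_i^2\le i$ and $0\le\alpha_i\le i$. So in degrees at most $2d$, both transition matrices between the bases $(\xi^i)$ and $(\hat K_i)$ have norm $d^{O(d)}$.

The Mahler measure $\mathcal M$ of polynomials in $\xi$ is multiplicative, and it differs from the Euclidean norm of the coefficients by a factor $2^{O(d)}$. Hence
\[
 d^{-O(d)}\mathcal M(h)\le\|h\|\le d^{O(d)}\mathcal M(h)\qquad\text{for }\deg h\le2d.
\]
We may therefore cancel $G$ in \eqref{eq:CS} at the cost of a factor $d^{O(d)}$. By \eqref{eq:ai},
\[
 1\le\|f_0\|\le d^{O(d)}\|f_1\|\le(dqp^l)^{O(d)}n^{1-b/2}.
\]
Taking logarithms gives the result.
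\end{proof}

\section{The logarithmic bound}\label{sec:log}

\subsection{Zeros of an interpolation polynomial}

We begin with a result on $p$-adic interpolation. It says that if the roots of $P$ miss enough residue classes, then almost all zeros of the interpolant stay near the unit disc.

\begin{lemma}\label{lem:interp}
Let $\psi\in\ZZ_p[[x]]$ converge on $|x|\le p^{1/4}$ and satisfy $|\psi|=1$ there. Let $P$ be monic of degree $m$ with all roots in $\ZZ_p$. Assume that every residue class modulo $p^{l-1}$ contains a class modulo $p^l$ with no root of $P$.

Let $0\le n_1<m$, and let $R$ be the polynomial of degree at most $n_1$ that agrees with $P\psi$ on $\{0,\dots,n_1\}$. If $R\ne0$, then the number $N_R$ of its zeros in $|x|\le p^{1/4}$ satisfies
\[
 N_R\ge n_1-(p^l+4)(1+\log_pm).
\]
\end{lemma}

\begin{proof}
We may assume that $n_1\ge p^l$. The polynomial $R$ is the remainder of $P\psi$ on division by $x^{\underline{n_1+1}}$, so $R\in\ZZ_p[x]$. Let $Y:=P\psi-R$. For $0<u\le1/4$, we have $\Nm_0(R;u)<mu=\Nm_0(P\psi;u)$. Hence $Y$ has exactly $m$ zeros in $|x|\le1$.

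Let $\varphi:=R/(P\psi)$, so that $\varphi-1=-Y/(P\psi)$. We count in two ways the zeros in $|x|\le1$ of the analytic function
\[
 W:=P^2\psi\varphi'=PR'-(P'+P\psi'/\psi)R.
\]

The right slope of $\Nm_0(\varphi;\cdot)$ at $0$ lies in $[-m,-1]$. By Lemma~\ref{lem:der}, $W\ne0$ and
\[
 \Nm_0(W;0)\ge\Nm_0(PR;0)-\log_pm,\qquad
 \Nm_0(W;\tfrac14)\le\Nm_0(PR;0)+\frac{m+N_R-1}4.
\]
By convexity, $W$ has at most $m+N_R-1+4\log_pm$ zeros in $|x|\le1$.

Now fix a class $a$ modulo $p^l$. Suppose that it contains $m_a$ roots of $P$, counted with multiplicity, and $k_a$ elements of $\{0,\dots,n_1\}$. Choose $a'\equiv a\pmod{p^{l-1}}$ whose class modulo $p^l$ has no root of $P$. The disc $|x-a'|<p^{1-l}$ contains between $1$ and $m$ zeros of $Y$ and no zero of $P$. The closed discs of radius $p^{1-l}$ about $a$ and $a'$ coincide. So Lemma~\ref{lem:der}, applied to $\varphi-1$, gives
\[
 \Nm_a(W;1-l)\ge\Nm_a(PY;1-l)+l-1-\log_pm,\qquad
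 \Nm_a(W;-l)\le\Nm_a(PY;-l)+l.
\]
The function $PY$ has at least $m_a+k_a$ zeros in $|x-a|\le p^{-l}$. By convexity, $W$ has at least $m_a+k_a-1-\log_pm$ zeros in $|x-a|<p^{1-l}$.

These open discs are disjoint for distinct classes $a$. Thus $W$ has at least $m+n_1+1-p^l(1+\log_pm)$ zeros in $|x|\le1$. Comparing the two counts proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

We may assume that $d$ is larger than an absolute constant and that $r>68\ell$. By Lemma~\ref{lem:even}, the dual quadrature belongs to Case A or Case B.

Let $c_1$ be a large absolute constant. If $n<(dq)^{c_1}$, then \eqref{eq:top} gives $r=O(\log d)$. So assume that $n\ge(dq)^{c_1}$. By Proposition~\ref{prop:class}, every class modulo $p^3$ that meets $Z$ contains more than $d/3$ nodes. Since $|Z|\le d$, there are at most two such classes.

Let $P:=Qx^{20\ell}$, which has degree $m$, and let $r':=t-m\ge48\ell$. The roots of $P$ lie in at most two classes modulo $p^2$. Hence $P$ satisfies the hypothesis of Lemma~\ref{lem:interp} with $l=1$, unless $p=2$ and roots of both parities occur. In that case it satisfies the hypothesis with $l=2$. In all cases, $p^l\le2p$.

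\smallskip\noindent\textbf{Step 1. Replacing $n$ by $n_0$.}
Let $D:=\Lambda_n-\Lambda_{n_0}$ and $1\le j\le t$. If $n_0\in I_j$, then $D[x^{\underline j}]=M_j(n)$. If $n_0\notin I_j$, then
\[
 \frac{M_j(n_0)}{M_j(n)}=\prod_{i\in I_j}\Big(1-\frac{n-n_0}{n-i}\Big)\equiv1\pmod{p^{V-\ell}}.
\]
In both cases, \eqref{eq:valM} gives $\val D[x^{\underline j}]\ge V-\kappa j-6\ell$. By Proposition~\ref{prop:top}, $n_0\in I_t$. So $V$ is finite and $\val D[x^{\underline t}]\le V-\kappa t+6\ell$.

For $0\le j\le r'$, put $u_j:=\Lambda_{n_0}[Px^j]=-D[Px^j]$. By the lower bound above and Lemma~\ref{lem:record}, there is $j^*$ with $0\le j^*\le r'$ such that
\begin{equation}\label{eq:u}
 \val(u_j)\ge V-\kappa(m+j)-6\ell\quad(0\le j\le r'),\qquad
 \val(u_{j^*})\le V-\kappa(m+r')+6\ell.
\end{equation}

\smallskip\noindent\textbf{Step 2. Writing $\Lambda_{n_0}$ as a divided difference.}
Define
\begin{align*}
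 n_1&:=n_0,&\psi&:=\exp\big(x\log(1-q)\big)&&\text{in Case A},\\
 n_1&:=\lfloor n_0/2\rfloor,&\psi&:=\prod_{1\le y\le n_0,\ y\text{ odd}}(2x-y)^{-1}&&\text{in Case B}.
\end{align*}
Then $n_1<m$ by Proposition~\ref{prop:top}. The series $\psi$ lies in $\ZZ_p[[x]]$, and it converges with $|\psi|=1$ on $|x|<p^\kappa$. Let $\Pi:=x^{\underline{n_1+1}}$. There is a constant $\eta\ne0$ such that
\begin{equation}\label{eq:dd}
 \Lambda_{n_0}[h]=\eta\sum_{i=0}^{n_1}\frac{h(i)\psi(i)}{\Pi'(i)}\qquad\text{for }\deg h\le t.
\end{equation}
In Case A, this holds because $\binom{n_0}i\theta^i=(-1)^{n_0}n_0!\,(1-q)^i/\Pi'(i)$. In Case B we have $t<n_0$, so $\Lambda_{n_0}[h]=2^{1-n_0}\sum_i\binom{n_0}{2i}h(i)$. Here $\binom{n_0}{2i}=(-1)^{n_0}n_0!\,2^{-n_1}\psi(i)/\Pi'(i)$.

\smallskip\noindent\textbf{Step 3. Counting zeros.}
Let $R$ be as in Lemma~\ref{lem:interp}. By partial fractions and \eqref{eq:dd}, we have the expansion
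\[
 \eta R/\Pi=\sum_{j\ge0}u_jx^{-j-1}\qquad\text{on }|x|>1,
\]
where the $u_j$ with $j\le r'$ are those of Step 1. In particular, $R\ne0$. If $j<r'-48\ell$, then \eqref{eq:u} and $\kappa\ge1/2$ give
\[
 \big(\val(u_j)+\tfrac j4\big)-\big(\val(u_{j^*})+\tfrac{j^*}4\big)\ge\frac{r'-j}4-12\ell>0.
\]
So these terms are not dominant at the radius $p^{1/4}$. The right slope of $\Nm_0(R/\Pi;\cdot)$ at $1/4$ is therefore at most $-(r'-48\ell)-1$. This slope equals $N_R-n_1-1$, so $N_R\le n_1-r'+48\ell$.

By Lemma~\ref{lem:interp},
\[
 r'\le48\ell+(2p+4)(1+\log_pm).
\]
Since $m\le t<d$ and $r=r'+1+20\ell$, we conclude that $r=O(p\log d)$.\qed

\section{The uniform bound}\label{sec:uniform}

For $p=2$, Theorem~\ref{thm:main}(ii) follows from part (i). So we assume in this section that $q$ is odd.

\subsection{The moment polynomials}

Let $\Phi_N(\nu):=q^N\EE_\nu[x^N]$. In terms of Stirling numbers of the second kind,
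\[
 \Phi_N(\nu)=\sum_{j=1}^NS(N,j)\,\theta^jq^{N-j}\nu^{\underline j}\in\ZZ[\nu]\qquad(N\ge1).
\]
This polynomial has degree $N$, leading coefficient $\theta^N$, and coefficients of size $(Nq)^{O(N)}$. From $\EE_\nu[(\nu-x)h]=(\nu/q)\EE_{\nu-1}[h]$, we get
\begin{equation}\label{eq:rec}
 \Phi_{N+1}(\nu)=\nu\big(q\Phi_N(\nu)-\Phi_N(\nu-1)\big).
\end{equation}

\begin{lemma}\label{lem:coprime}
For $N\ge1$, the polynomials $\Phi_N(\nu)$ and $\Phi_N(\nu-1)$ have no common zero.
\end{lemma}

\begin{proof}
We work in $\overline{\QQ}_2$, where $|\theta/q|<1$. For $\alpha\ne0$, let $\lambda:=\alpha\theta/q$. Then
\[
 \EE_\alpha[x^{\underline j}]=\prod_{i<j}(\lambda-i\theta/q).
\]
Recall that $S(N,1)=S(N,N)=1$. If $|\lambda|>1$, then the term $j=N$ of $\Phi_N(\alpha)$ is strictly dominant. If $|\lambda|<1$, then the term $j=1$ is strictly dominant. In both cases, $\Phi_N(\alpha)\ne0$. In particular, $\Phi_N(-1)\ne0$.

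Hence a common zero $\alpha$ is nonzero and has $|\lambda|=1$. By \eqref{eq:rec}, $\EE_\alpha[x^N]=\EE_\alpha[x^{N+1}]=0$. Modulo the maximal ideal, we have $\EE_\alpha[x^{\underline j}]\equiv\lambda^j$. Since $x(x-1)x^{\underline j}\equiv x^{\underline{j+2}}\pmod2$, it follows that $\EE_\alpha[x(x-1)h]\equiv\lambda^2\EE_\alpha[h]$ for all $h\in\ZZ[x]$. Thus
\[
 \EE_\alpha[x^{j+2}]-\EE_\alpha[x^{j+1}]\equiv\lambda^2\EE_\alpha[x^j].
\]
Running this recursion backwards gives $1=\EE_\alpha[1]\equiv0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Suppose that $r\ge c_2(d^3\log d)^{1/4}$, where $c_2$ is a sufficiently large absolute constant. By \eqref{eq:top}, we have $\log n\ge(r/5)\log q$. Let
\[
 \varepsilon:=\frac1{40c_0},\qquad l:=\Big\lceil\frac{\varepsilon r^2\val(q)}d\Big\rceil.
\]
Then
\[
 c_0\Big(1+\frac{d\log(dqp^l)}{\log n}\Big)\le c_0\Big(1+\frac{5d(\log d+2)}r\Big)+\frac r8<\frac r2.
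\]
By Proposition~\ref{prop:class}, every class modulo $p^l$ that meets $Z$ contains more than $(d-r)/2=|Z|/2$ nodes. Hence all nodes are divisible by $p^l$.

Let $b:=\lfloor r/2\rfloor$ and $N:=s+b$. Write $x^N=P_0g+\rho$, with $\deg g=b-1$ and $\deg\rho\le s$. The substitution $x=p^ly$ shows that all coefficients of $\rho$ are divisible by $p^{lb}$.

For $0\le i\le b$, applying \eqref{eq:orth} to $(n-x)^{\underline i}g$ gives $\EE_{n-i}[P_0g]=0$. Therefore
\begin{equation}\label{eq:div}
 \Phi_N(n-i)=q^N\EE_{n-i}[\rho]\equiv0\pmod{p^{lb}}\qquad(0\le i\le b).
\end{equation}

Let $\Delta$ be the resultant of $\Phi_N(\nu)$ and $\Phi_N(\nu-1)$. It is a nonzero integer by Lemma~\ref{lem:coprime}. Since $N\le d$, Hadamard's inequality gives $|\Delta|\le(dq)^{O(d^2)}$. The leading coefficient $\theta^N$ is a $p$-adic unit, so the ring
\[
 \ZZ_p[\nu]\big/\big(\Phi_N(\nu),\Phi_N(\nu-1)\big)
\]
has order $p^{\val(\Delta)}$.

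By \eqref{eq:div}, evaluation at $n,n-1,\dots,n-b+1$ maps this ring to $(\ZZ/p^{lb}\ZZ)^b$. The index of the image divides the Vandermonde determinant $\prod_{i<b}i!$, whose valuation is at most $b^2/2$. Hence $\val(\Delta)\ge lb^2/2$, and
\[
 \frac{\varepsilon r^2\log q}d\cdot\frac{b^2}2\le\frac{lb^2}2\log p\le\log|\Delta|=O\big(d^2\log(dq)\big).
\]
Thus $r^4=O(d^3\log d)$, with an implied constant independent of $c_2$. This is a contradiction when $c_2$ is large enough.\qed

\end{document}
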